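\documentclass[10pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,allcolors=gray]{hyperref}

\calclayout
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\del}{\overline{\partial}}

\begin{document}
\title{Adiabatic limits of vortices and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Doan's compactness theorem for abelian vortex equations with several sections of arbitrary non-zero weights: in the adiabatic limit, an $L^2$--bounded sequence of solutions has a subsequence which converges smoothly, modulo gauge, outside a finite set. We normalise the complex gauge transformations by their medians. After that, the estimates follow by evaluating the equations at suitable maximum and minimum points.
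\end{abstract}
\maketitle

\section{Introduction}

The \emph{vortex equations} couple a holomorphic section of a line bundle to the curvature of a connection \cite{jt}. When the underlying surface is dilated, the curvature term acquires a small coefficient, and in the \emph{adiabatic limit} one of the equations becomes algebraic. Hong, Jost, and Struwe \cite{hjs} described this limit for classical vortices. Doan \cite{doan} did so for a larger family of equations, in which the sections may have weights of both signs. The aim of this article is to simplify the proof of Doan's theorem.

Throughout, $\Sigma$ is a closed connected Riemann surface with a conformal metric and $L$ is a Hermitian line bundle on it. For $j = 1, \ldots, N$ we are given a Hermitian vector bundle $E_j \to \Sigma$, a unitary connection $B_j$ on $E_j$, and an integer $k_j \neq 0$. The unknowns are a unitary connection $A$ on $L$ and a tuple $\varphi = (\varphi^1, \ldots, \varphi^N)$ of sections $\varphi^j \in \Gamma(E_j \otimes L^{\otimes k_j})$. The equations, with parameters $\epsilon > 0$ and $\tau \in \R$, are
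\begin{equation} \label{eqn:vortex}
\left\{
\begin{array}{l}
\del_{A \otimes B_j} \varphi^j = 0 \qquad (1 \leq j \leq N), \\[2pt]
\epsilon^2 i \Lambda F_A + \sum_{j} k_j |\varphi^j|^2 + \tau = 0.
\end{array}
\right.
\end{equation}
The following is \cite[Theorem 1.1]{doan}, together with its extension to variable $\tau$ in \cite[Remark 1.2]{doan}. We make no assumption on the signs of $k_j$ or $\tau$.

\begin{thm}[Doan] \label{thm:main}
Suppose that $(A_n, \varphi_n)$ solves \eqref{eqn:vortex} with parameters $(\epsilon_n, \tau_n)$, where $\epsilon_n \to 0$, $\tau_n \to \tau$, and $\sup_n \| \varphi_n \|_{L^2} < \infty$. Then there is a finite set $D \subset \Sigma$ such that a subsequence of $(A_n, \varphi_n)$ converges, modulo gauge transformations, in $C^{\infty}_{\loc}(\Sigma \setminus D)$ to a solution of \eqref{eqn:vortex} with parameters $(0, \tau)$.
\end{thm}

For every $\lambda > 0$ the equations are preserved by the rescaling
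\begin{equation} \label{eqn:scaling}
(A, \varphi, \epsilon, \tau) \longmapsto (A, \lambda^{-1} \varphi, \lambda^{-1} \epsilon, \lambda^{-2} \tau).
\end{equation}
We will deduce Theorem \ref{thm:main} from a statement which applies to \emph{any} sequence of solutions once it has been rescaled.

\begin{thm} \label{thm:normalised}
Suppose that $(A_n, \varphi_n)$ solves \eqref{eqn:vortex} with parameters $(\epsilon_n, \tau_n)$ and that
\begin{equation} \label{eqn:normalised}
\| \varphi_n \|_{L^2}^2 + \epsilon_n^2 + |\tau_n| = 1.
\end{equation}
Then there is a finite set $D \subset \Sigma$ such that a subsequence of $(A_n, \varphi_n)$ converges, modulo gauge transformations, in $C^{\infty}_{\loc}(\Sigma \setminus D)$.
\end{thm}

\subsection*{Earlier work}
The reduction of vortex equations to a scalar equation of Kazdan--Warner type \cite{kw} is classical; see \cite{jt, bradlow}, and \cite{bw} for weights of both signs. Liu \cite{liu} used it to prove smooth convergence in the adiabatic limit for sections of weight one without common zeroes. The case $(k_1, k_2) = (1,-1)$, $\tau = 0$ of \eqref{eqn:vortex} arises from the Seiberg--Witten equations with multiple spinors on $S^1 \times \Sigma$, whose compactness theory on general three-manifolds is due to Haydys and Walpuski \cite{hw}. For two spinors, Parker \cite{parker} upgraded their convergence to $C^{\infty}_{\loc}$ by means of exponential decay estimates for concentrating Dirac operators. His result takes \cite{hw} as input and does not concern general weights or general $\tau$.

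\subsection*{Outline of the proof}
The overall plan is that of \cite{doan}. We write $\varphi_n^j = e^{k_j f_n} \psi_n^j$, where $\psi_n$ is holomorphic with respect to a convergent sequence of connections, and we estimate the real functions $f_n$. In \cite{doan} this plan involves two substantial arguments. One is a series of local $L^p$ estimates for $f_n$ and its derivatives, based on a specially constructed cut-off function. The other is the control of an additional scaling factor, introduced to make $\psi_n$ converge, which requires an analysis near the zeroes of the limit. We replace both by three observations.

\begin{enumerate}
\item If the free additive constant in $f_n$ is chosen so that $f_n$ has \emph{median} zero, then $\psi_n$ is automatically bounded. No additional scaling factor is needed.
\item At the point where the largest component of $\varphi_n$ is maximal, the components of positive and of negative weight have comparable size, up to an error controlled by $\epsilon_n$ and $\tau_n$ (Lemma \ref{lem:sup}). This bounds $\varphi_n$ in $L^{\infty}$, and it also prevents $\psi_n$ from degenerating.
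\item The ordinary gradient estimate bounds each new derivative of $f_n$ with the loss of a factor $\epsilon_n^{-2}$. Comparison with a paraboloid gains exactly this factor back (Proposition \ref{prop:derivatives}).
\end{enumerate}

The tools behind these observations are familiar. Medians are a common normalisation in Poincar\'e-type inequalities. Applying the maximum principle to the Weitzenb\"ock formula is routine in vortex theory, and \cite{doan} also evaluates the equations at a maximum point when bounding the scaling factor. Alternating a gradient estimate with a comparison function goes back at least to the work of Bethuel, Brezis, and H\'elein \cite{bbh} on the Ginzburg--Landau equation. The proof below uses no result of \cite{doan}, and quotes only the standard linear facts collected in the next section.

\section{Background and notation}

We write $\Delta = d^*d$, so that $\Delta u \geq 0$ at a maximum of $u$. The letters $C$ and $c$ stand for positive constants which do not depend on $n$ and may change between occurrences. We abbreviate $\del_{A \otimes B_j}$ to $\del_A$ and split $\varphi = (\varphi^+, \varphi^-)$ into the components of positive and of negative weight. If there are no weights of one sign, the corresponding part is zero.

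A gauge transformation $u \colon \Sigma \to \U(1)$ sends $A$ to $A - u^{-1} du$ and $\varphi^j$ to $u^{k_j} \varphi^j$. If $f$ is a real function and
\begin{equation} \label{eqn:complex}
A = A' + \partial f - \del f, \qquad \varphi^j = e^{k_j f} \psi^j,
\end{equation}
then
\[
\del_A \varphi^j = e^{k_j f} \del_{A'} \psi^j, \qquad i \Lambda F_A = i \Lambda F_{A'} + \Delta f.
\]
Since $|k_j| \geq 1$, we also have
\begin{equation} \label{eqn:signs}
|\varphi^+| \leq e^{f} |\psi^+| \ \text{ where } f \leq 0, \qquad
|\varphi^-| \leq e^{-f} |\psi^-| \ \text{ where } f \geq 0,
\end{equation}
and therefore, at every point,
\begin{equation} \label{eqn:min}
\min \{ |\varphi^+|, |\varphi^-| \} \leq e^{-|f|} |\psi|.
\end{equation}

Fix a unitary connection $A_0$ on $L$ and put $w = i \Lambda F_{A_0}$. We will use four standard facts.

\begin{itemize}
\item[(a)] Every unitary connection on $L$ is gauge equivalent to $A_0 + a + \partial f - \del f$, where $f$ is a smooth real function and $a$ lies in a fixed compact set of imaginary harmonic one-forms. This is the Hodge decomposition. The co-exact part has the form $i {*df} = \partial f - \del f$, while gauge transformations remove the exact part and translate the harmonic part by a lattice of full rank.

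\item[(b)] If $A_n' \to A'$ in $C^{\infty}$ and $s_n$ is an $L^2$--bounded sequence of sections with $\del_{A_n'} s_n = 0$, then a subsequence converges in $C^{\infty}$ to a section $s$ with $\del_{A'} s = 0$. Indeed, the elliptic estimate for $\del_{A'}$ gives $\| s_n \|_{W^{m+1,2}} \leq C_m \| s_n \|_{W^{m,2}}$ for all $m$. Being holomorphic, $s$ either vanishes identically or has finitely many zeroes.

\item[(c)] A holomorphic section $s$ of a Hermitian bundle over $\Sigma$ with curvature $F$ satisfies the Weitzenb\"ock identity
\[
\tfrac{1}{2} \Delta |s|^2 = \langle i \Lambda F s, s \rangle - |\nabla s|^2.
\]

\item[(d)] Let $\Delta_0 = - \partial_1^2 - \partial_2^2$ on $\R^2$. A smooth function $u$ on the closed disc $B$ with centre $z$ and radius $r$ satisfies the gradient estimate \cite[section 3.4]{gt}
\[
|\nabla u(z)| \leq C \Big( r^{-1} \sup_B |u| + r \sup_B |\Delta_0 u| \Big).
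\]
\end{itemize}

\section{A priori estimates}

The first estimate is global. It says that $\varphi$ can be large compared with the parameters only if $\varphi^+$ and $\varphi^-$ are large at the same point.

\begin{lem} \label{lem:sup}
There is a constant $C$, depending only on the metric, the weights, and the connections $B_j$, with the following property. For every solution of \eqref{eqn:vortex} there is a point $x \in \Sigma$ such that
\[
\| \varphi \|_{L^{\infty}}^2 \leq C \left( \epsilon^2 + |\tau| + \min \{ |\varphi^+(x)|^2, |\varphi^-(x)|^2 \} \right).
\]
\end{lem}

\begin{proof}
Choose $j$ and $x$ so that $M = |\varphi^j(x)|$ is as large as possible. Then $\| \varphi \|_{L^{\infty}}^2 \leq N M^2$, and we may assume that $M > 0$. The curvature of $E_j \otimes L^{\otimes k_j}$ is $F_{B_j} + k_j F_A$, so (c) gives
\[
0 \leq \tfrac{1}{2} \Delta |\varphi^j|^2 (x) \leq \left( k_j \, i \Lambda F_A (x) + C \right) M^2.
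\]
By the second equation of \eqref{eqn:vortex}, this implies
\[
k_j \Big( \sum_l k_l |\varphi^l(x)|^2 + \tau \Big) \leq C \epsilon^2.
\]
If $k_j > 0$, we move the terms with $k_l < 0$ to the right and obtain
\[
M^2 \leq |\varphi^+(x)|^2 \leq C \left( \epsilon^2 + |\tau| + |\varphi^-(x)|^2 \right).
\]
If $k_j < 0$, the same holds with $\varphi^+$ and $\varphi^-$ exchanged. In both cases the lemma follows.
\end{proof}

The second estimate is local. It promotes a $C^0$ bound to bounds on all derivatives, uniformly in $\epsilon$.

\begin{prop} \label{prop:derivatives}
Let $U \subset \R^2$ be open and $0 < \epsilon_n \leq 1$. Let $G_n = G_n(z,t)$ be a bounded sequence in $C^{\infty}_{\loc}(U \times \R)$, and let $f_n \in C^{\infty}(U)$ satisfy
\begin{equation} \label{eqn:semilinear}
\epsilon_n^2 \Delta_0 f_n + G_n(z, f_n) = 0.
\end{equation}
Set $V_n(z) = (\partial_t G_n)(z, f_n(z))$ and assume that $\epsilon_n^2 + V_n \geq c > 0$. If $f_n$ is bounded in $C^0_{\loc}(U)$, then it is bounded in $C^{\infty}_{\loc}(U)$.
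\end{prop}

\begin{proof}
We drop the index $n$, and `bounded' means bounded on compact subsets of $U$ uniformly in $n$. Assume inductively that the derivatives of $f$ up to order $m \geq 0$ are bounded. Let $u$ be a partial derivative of $f$ of order $m$, and let $v$ be a first partial derivative of $u$.

Differentiating \eqref{eqn:semilinear} $m$ times shows that $\Delta_0 (\epsilon^2 u)$ is bounded. So is $\epsilon^2 u$, and hence $\epsilon^2 v$ is bounded by (d). Differentiating once more gives
\[
\epsilon^2 \Delta_0 v + V v = h,
\]
where $h$ is a polynomial in derivatives of $G$ evaluated at $(z,f)$ and in derivatives of $f$ of order at most $m$. Thus $h$ is bounded.

Let $K \subset U$ be compact, and choose $r > 0$ so that the closed $r$--neighbourhood $K'$ of $K$ lies in $U$. Put $S = \sup_{K'} |v|$; we have shown that $\epsilon^2 S \leq C$. Suppose that $z_0 \in K$ and $v(z_0) > 0$. The function
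\[
v(z) - S r^{-2} |z - z_0|^2
\]
is positive at $z_0$ and non-positive on the circle $|z - z_0| = r$. Its maximum over the enclosed disc is therefore attained at an interior point $y$, where
\[
v(y) \geq v(z_0) \qquad \text{and} \qquad \Delta_0 v(y) \geq - 4 S r^{-2}.
\]
It follows that
\[
c \, v(z_0) \leq \left( \epsilon^2 + V(y) \right) v(y) \leq \epsilon^2 S + h(y) + 4 \epsilon^2 S r^{-2} \leq C.
\]
The same argument applies to $-v$, which completes the induction.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:normalised}]
We pass to subsequences without changing notation. To begin with, we may assume that $\epsilon_n \to \epsilon_{\infty} \geq 0$ and $\tau_n \to \tau_{\infty}$.

\begin{step}[The median normalisation]
By (a), after gauge transformations we have
\[
A_n = A_n' + \partial f_n - \del f_n, \qquad i \Lambda F_{A_n'} = w, \qquad A_n' \to A' \ \text{ in } C^{\infty}.
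\]
Subtract from $f_n$ a median of its values, so that each of the sets $\{ f_n \geq 0 \}$ and $\{ f_n \leq 0 \}$ has at least half the area of $\Sigma$. In particular, $\min f_n \leq 0 \leq \max f_n$. Define $\psi_n^j = e^{-k_j f_n} \varphi_n^j$ as in \eqref{eqn:complex}. Then $\del_{A_n'} \psi_n^j = 0$ and
\begin{equation} \label{eqn:kw}
\epsilon_n^2 (\Delta f_n + w) + \sum_j k_j |\varphi_n^j|^2 + \tau_n = 0, \qquad |\varphi_n^j| = e^{k_j f_n} |\psi_n^j|.
\end{equation}

We claim that each sequence $\psi_n^j$ is bounded in $L^2$. On the set $X_n = \{ k_j f_n \geq 0 \}$ we have $|\psi_n^j| \leq |\varphi_n^j|$, so $\| \psi_n^j \|_{L^2(X_n)} \leq 1$. If $\| \psi_n^j \|_{L^2} \to \infty$ along a subsequence, then by (b) we may assume that $\psi_n^j / \| \psi_n^j \|_{L^2}$ converges smoothly to a holomorphic section $s \not\equiv 0$, and $\| s \|_{L^2(X_n)} \to 0$. As $s$ has finitely many zeroes, there is $\delta > 0$ such that $\{ |s| < \delta \}$ has at most a quarter of the area of $\Sigma$. Hence $\| s \|_{L^2(X_n)}^2 \geq \delta^2 \mathrm{vol}(\Sigma) / 4$ for all $n$, a contradiction.

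By (b) again, we may assume that $\psi_n$ converges in $C^{\infty}(\Sigma)$ to a holomorphic limit $\psi$. Let $D$ be the union of the zero sets of those components $\psi^j$ which do not vanish identically. This is a finite set.
\end{step}

\begin{step}[$C^0$ estimates]
Since $\psi_n$ is uniformly bounded, Lemma \ref{lem:sup} and \eqref{eqn:min} show that $\| \varphi_n \|_{L^{\infty}} \leq C$, and so $e^{k_j f_n} |\psi_n^j| \leq C$ for all $j$. If $\psi^j \not\equiv 0$, then on any compact subset of $\Sigma \setminus D$ we have $|\psi_n^j| \geq c$ for large $n$, and hence $k_j f_n \leq C$ there. Thus, on compact subsets of $\Sigma \setminus D$,
\begin{equation} \label{eqn:onesided}
\psi^+ \not\equiv 0 \ \Longrightarrow \ f_n \leq C, \qquad \quad
\psi^- \not\equiv 0 \ \Longrightarrow \ f_n \geq -C.
\end{equation}
We now prove that $f_n$ is bounded in $C^0_{\loc}(\Sigma \setminus D)$, and that $\psi \not\equiv 0$ if $\epsilon_{\infty} = 0$. There are three cases, and in each of them we take $n$ large.

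\smallskip
\emph{Case 1: $\epsilon_{\infty} > 0$.} By \eqref{eqn:kw}, $\Delta f_n$ is uniformly bounded. The elliptic estimate for $\Delta$ and the embedding $W^{2,2} \subset C^0$ bound $\max f_n - \min f_n$. As $\min f_n \leq 0 \leq \max f_n$, the sequence $f_n$ is bounded on all of $\Sigma$.

\smallskip
\emph{Case 2: $\epsilon_{\infty} = 0$ and $\tau_{\infty} \neq 0$.} Suppose that $\tau_{\infty} < 0$, and let $x_n$ be a global minimum of $f_n$. Then $\Delta f_n(x_n) \leq 0$, so \eqref{eqn:kw} gives
\[
\sum_j k_j |\varphi_n^j(x_n)|^2 \geq - \tau_n - \epsilon_n^2 w(x_n) \geq |\tau_{\infty}| / 2.
\]
Since $f_n(x_n) \leq 0$, we conclude from \eqref{eqn:signs} that
\[
c \leq |\varphi_n^+(x_n)| \leq e^{f_n(x_n)} |\psi_n^+(x_n)| \leq |\psi_n^+(x_n)| \leq C.
\]
This shows both that $\min f_n \geq -C$ and that $\psi^+ \not\equiv 0$. The upper bound for $f_n$ now follows from \eqref{eqn:onesided}. If $\tau_{\infty} > 0$, the same argument at a global maximum of $f_n$ gives $\max f_n \leq C$ and $\psi^- \not\equiv 0$.

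\smallskip
\emph{Case 3: $\epsilon_{\infty} = \tau_{\infty} = 0$.} Now $\| \varphi_n \|_{L^2} \to 1$ by \eqref{eqn:normalised}, so Lemma \ref{lem:sup} provides points $x_n$ with
\[
|\varphi_n^+(x_n)| \geq c \qquad \text{and} \qquad |\varphi_n^-(x_n)| \geq c.
\]
By \eqref{eqn:min}, $|f_n(x_n)| \leq C$, and therefore $|\psi_n^{\pm}(x_n)| \geq c$ for both signs. Neither $\psi^+$ nor $\psi^-$ vanishes identically, and \eqref{eqn:onesided} gives both bounds.
\end{step}

\begin{step}[Smooth convergence]
Let $U$ be a small holomorphic coordinate disc whose closure is disjoint from $D$. On $U$ we have $\Delta_0 = \rho \Delta$ for a smooth function $\rho \geq c$. Equation \eqref{eqn:kw} takes the form \eqref{eqn:semilinear} with
\[
G_n(z,t) = \rho(z) \Big( \sum_j k_j e^{2 k_j t} |\psi_n^j(z)|^2 + \tau_n + \epsilon_n^2 w(z) \Big),
\]
which is bounded in $C^{\infty}_{\loc}(U \times \R)$ by Step 1. Moreover,
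\[
V_n = 2 \rho \sum_j k_j^2 e^{2 k_j f_n} |\psi_n^j|^2 \geq 0.
\]
If $\epsilon_{\infty} > 0$, then $\epsilon_n^2 \geq c$. If $\epsilon_{\infty} = 0$, then by Step 2 some $\psi^j$ has no zeroes on $\overline{U}$ and $f_n$ is bounded on $\overline{U}$, so $V_n \geq c$ for large $n$. In either case Proposition \ref{prop:derivatives} applies.

Thus $f_n$ is bounded in $C^{\infty}_{\loc}(\Sigma \setminus D)$, and by the Arzel\`a--Ascoli theorem a subsequence converges in this topology to a function $f$. Consequently,
\[
A_n \to A' + \partial f - \del f \qquad \text{and} \qquad \varphi_n^j \to e^{k_j f} \psi^j
\]
in $C^{\infty}_{\loc}(\Sigma \setminus D)$.
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\lambda_n > 0$ by $\lambda_n^2 = \| \varphi_n \|_{L^2}^2 + \epsilon_n^2 + |\tau_n|$. Rescaling by $\lambda_n$ as in \eqref{eqn:scaling} produces solutions which satisfy \eqref{eqn:normalised}. By Theorem \ref{thm:normalised}, after passing to a subsequence and applying gauge transformations, $(A_n, \lambda_n^{-1} \varphi_n)$ converges in $C^{\infty}_{\loc}$ outside a finite set $D$. The numbers $\lambda_n$ are bounded, so we may assume that they converge, possibly to zero. Then $(A_n, \varphi_n)$ converges in $C^{\infty}_{\loc}(\Sigma \setminus D)$ as well. In particular $\epsilon_n^2 F_{A_n} \to 0$ on $\Sigma \setminus D$, and the limit solves \eqref{eqn:vortex} with parameters $(0, \tau)$.
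\end{proof}

\begin{rem}
The proof also identifies the limit in Theorem \ref{thm:normalised} when $\epsilon_{\infty} = 0$. For $x \notin D$, the value $f(x)$ is the unique zero of the strictly increasing function
\[
t \longmapsto \sum_j k_j e^{2 k_j t} |\psi^j(x)|^2 + \tau_{\infty}.
\]
For classical vortices, with $N = k_1 = 1$ and $\tau_{\infty} < 0$, this gives $e^{2f} = |\tau_{\infty}| / |\psi|^2$. For weights $(1,-1)$ and $\tau_{\infty} = 0$ it gives $e^{2f} = |\psi^2| / |\psi^1|$. Up to normalisation, these are the formulae from which \cite[section 4]{doan} derives the further properties of the limit in these two cases. We do not repeat those applications here.
\end{rem}

\end{document}
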